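\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}.\quad #2}

\begin{document}
\title{Finite energy Navier-Stokes flows with unbounded gradients\\ induced by boundary flux of arbitrary size}
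\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Lai, Lai and Tsai showed that a small, specially shaped flux through the boundary of $\R^n_+$, $n\ge3$, can generate a finite energy Navier-Stokes flow whose gradient blows up on the boundary away from the flux. We characterize this blow-up for every finite energy weak solution, with boundary data of any size and shape, in the half-space and in smooth bounded and exterior domains of any dimension $n\ge2$. The gradient is bounded near a boundary point if and only if the velocity and the half time derivative of an explicit slip velocity are bounded there. Where the velocity is bounded, we identify the gradient up to a bounded error. For large data this gives the exact blow-up rate and coefficient everywhere on the boundary when $n=2$, and, for at least one solution, almost everywhere away from the flux when $n=3$. For zero boundary data, it follows that the gradient of a Leray-Hopf solution is continuous at every regular boundary point.
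\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be the half-space $\R^n_+$, or a bounded or exterior domain with $C^\infty$ boundary, and let $\Si=\pd\Om$. We write $d(x)$ for the distance to $\Si$. For $x$ close to $\Si$, $\bar x$ is the nearest point of $\Si$ and $\nu=\nb d$ is the inner normal. For $0<T<\infty$ we consider
\begin{equation}\label{NS}
u_t-\De u+\nb p=-u\cdot\nb u,\quad \div u=0\quad\text{in }\Om\times(0,T),\qquad u=\phi\quad\text{on }\Si\times(0,T).
\end{equation}

Kang \cite{K05} discovered that a boundary flux which is rough in time can make the gradient of a Stokes flow unbounded on a distant no-slip part of the boundary. Kang, Lai, Lai and Tsai \cite{KLLT} carried this over to \eqref{NS}. They take $\Om=\R^n_+$, $n\ge3$, and $\phi=\alpha g(x')h(t)e_n$, where $g\in C^3_c$ and $h(t)=(1-t)^a$ on $[\frac12,1]$, $0<a\le\frac12$. For small $|\alpha|$ they construct a solution with finite energy. For $g$ of a particular product form, they bound its normal derivative at $t=1$, $|x'|\ge3$, from below by a multiple of $x_n^{2a-1}$, or of $\log(2/x_n)$ if $a=\frac12$.

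Several refinements have followed. Chang and Kang obtained gradients outside $L^q$ \cite{CK1}, unbounded velocities \cite{CK3}, and examples driven by a force \cite{CK2}. Kang and Min \cite{KM1} treated tangential data. Flow reversal and separation are studied in \cite{CKM,CK4,KM2}. To our knowledge, all these examples live in the half-space and rest on its explicit kernels, and the Navier-Stokes flows among them are perturbations of Stokes flows. Our aim is to decide when the gradient blows up, with no smallness and for all weak solutions.

We assume that $t\mapsto\phi(\cdot,t)\in W^{3,2n}(\Si;\R^n)$ is bounded and measurable on $(0,T]$, that it is supported in a fixed compact set $K\subset\Si$, and that
\begin{equation}\label{flux}
\int_\Si\phi\cdot\nu=0\qquad\text{if $\Om$ is bounded or $n=2$.}
\end{equation}
This class contains the $C^3_c$ profiles of \cite{KLLT}, and \eqref{flux} is necessary for a solution of finite energy to exist. We put $\phi=0$ for other $t$. A \emph{weak solution} of \eqref{NS} is a solenoidal field
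\[
u\in L^\infty(0,T;L^2(\Om))\cap L^2(0,T;H^1(\Om))
\]
with trace $\phi$ such that
\begin{equation}\label{weak}
\tfrac d{dt}(u,\zeta)+(\nb u,\nb\zeta)=(u\otimes u,\nb\zeta)\quad\text{in }\mathcal D'(0,T)
\end{equation}
for all solenoidal $\zeta\in W^{1,2}_0\cap W^{1,2n}_0$. By density this is equivalent to testing with solenoidal $\zeta\in C_c^\infty(\Om)$. We require neither an energy inequality nor an initial condition.

Let $\Phi(\cdot,t)$ be the harmonic function with $\pd_\nu\Phi=\phi\cdot\nu$ on $\Si$ and $\nb\Phi\in L^2(\Om)$. The \emph{slip velocity} is the tangential field
\begin{equation}\label{psi}
\psi=\phi-\nb\Phi|_\Si .
\end{equation}
It depends nonlocally on $\phi$. For bounded functions $h$ vanishing on $(-\infty,0]$, set
\[
\cH h(y,t)=\int_0^t k(y,s)h(t-s)\,ds,\qquad k(y,s)=\frac{y\,e^{-y^2/4s}}{\sqrt{4\pi s^3}},
\]
\[
\cI h(t)=\int_0^t\frac{h(t-s)}{\sqrt{\pi s}}\,ds,\qquad \pd_t^{1/2}h=\pd_t\cI h .
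\]
Thus $\cH h$ solves the heat equation on the half-line $y>0$ with boundary value $h$. Define
\[
w(\xi,y,t)=\cH[\psi(\xi,\cdot)](y,t),\qquad \xi\in\Si .
\]
Let $\hat v$ be the Stokes flow with boundary value $\phi$ and zero initial value (see Section \ref{S3}). We choose the representative of $u$ for which $u-\hat v$ is weakly continuous in time.

For $z_0=(x_0,t_0)$, let $\Om_r(x_0)=\Om\cap B_r(x_0)$ and $Q_r(z_0)=\Om_r(x_0)\times(t_0-r^2,t_0]$. A property holds \emph{near $z_0$} if, for some $r>0$, it holds on $Q_r(z_0)$, or on $(\Si\cap B_r(x_0))\times(t_0-r^2,t_0]$ in the case of functions on $\Si$.

\begin{thm}\label{T1}
Let $n\ge2$, let $u$ be any weak solution of \eqref{NS}, and let $z_0\in\Si\times(0,T]$.
\begin{enumerate}[(i)]
\item $\nb u$ is bounded near $z_0$ if and only if both $u$ and $\pd_t^{1/2}\psi$ are bounded near $z_0$.
\item Suppose that $u$ is bounded near $z_0$, and that either $\phi\cdot\nu=0$ near $z_0$ or $\psi$ is H\"older continuous near $z_0$. Then, near $z_0$, $\nb(u-\hat v)$ is continuous up to the boundary and
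\begin{equation}\label{expansion}
\pd_ju_i(x,t)=\nu_j(x)\,\pd_yw_i(\bar x,d(x),t)+O(1).
\end{equation}
\end{enumerate}
\end{thm}

\emph{Comments on Theorem \ref{T1}.}
\begin{enumerate}
\item The condition on $\psi$ is linear in the data. Hence the nonlinearity can never cancel the blow-up, however large the data are. It cannot create a blow-up either, except at points where $u$ itself is unbounded.
\item Away from $z_0$ nothing is assumed beyond finite energy. In particular, $u$ may have singular points elsewhere on the boundary at the time $t_0$.
\item A potential flow corrected by a one-dimensional heat layer is the classical picture of a Stokes layer, and our construction of $\hat v$ is an expansion of Vishik-Lyusternik type \cite{VL}. For Stokes flows in $\R^n_+$, the leading term is visible in the kernel decomposition of \cite[Lemma 3.2]{CK1}. The main new point is the control of the nonlinear remainder by the energy alone.
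\end{enumerate}

The second theorem provides solutions, and points at which they are bounded.

\begin{thm}\label{T2}
Assume in addition that $\psi\in H^{1/4}(0,T;L^2(\Si))$.
\begin{enumerate}[(i)]
\item For every $n\ge2$ and $u_0\in L^2_\sigma(\Om)$ there is a weak solution with $(u-\hat v)(0)=u_0$.
\item If $n=2$, every weak solution is bounded on $\Om\times(\tau,T]$ for each $\tau>0$.
\item If $n=3$, there is a weak solution with $u_0=0$ which, for each $t_0\in(0,T]$, is bounded near $(x_0,t_0)$ for all $x_0$ in an open subset of $\Si\setminus K$ of full surface measure.
\item If $n\ge2$ and $\sup_t\norm{\phi(t)}_{W^{3,2n}}$ is small, there is a bounded weak solution with $u_0=0$.
\end{enumerate}
\end{thm}

If $\phi=h(t)G(\xi)$, then $\psi=h(t)\Psi(\xi)$, where $\Psi$ is the slip velocity of $G$. Theorem \ref{T2} then applies whenever $h\in L^\infty\cap H^{1/4}$, for instance when $h$ has bounded variation. For such product data we obtain the following extension of the blow-up statement in \cite[Theorem 1.3]{KLLT}.

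\begin{cor}\label{C1}
Let $n\ge2$, let $\phi=h(t)G(\xi)$ with $G\cdot\nu\not\equiv0$, and let $u$ be any weak solution.
\begin{enumerate}[(i)]
\item $\Psi\ne0$ on a dense open subset of $\Si\setminus\supp G$. If $\pd_t^{1/2}h$ is not bounded on any interval $(t_0-r^2,t_0)$, then $\nb u$ is unbounded near $(x_0,t_0)$ for every $x_0\in\Si\setminus\supp G$.
\item Let $T\ge1$ and $h(t)=(1-t)^a$ on $[\frac12,1]$, $0<a\le\frac12$. Then the last conclusion holds with $t_0=1$. Moreover, if $x_0\in\Si$ and $u$ is bounded near $(x_0,1)$, then for $x$ close to $x_0$
\begin{equation}\label{rate}
\pd_\nu u(x,1)=\Psi(\bar x)\,\ell_a(d(x))+O(1),
\end{equation}
where
\[
\ell_a(y)=\frac{2^{1-2a}a\,\Gamma(\frac12-a)}{\sqrt\pi}\,y^{2a-1}\quad(a<\tfrac12),\qquad
\ell_{1/2}(y)=\frac1{\sqrt\pi}\log\frac1y .
\]
\end{enumerate}
\end{cor}

\emph{Comments on Corollary \ref{C1}.}
\begin{enumerate}
\item For $\Om=\R^n_+$ and $G=ge_n$, the Fourier transform in $x'$ gives $\Psi_i=-R_ig$ for $i<n$. Here $R_i$ is the Riesz transform, with kernel $\Gamma(\frac n2)\pi^{-n/2}\xi_i|\xi|^{-n}$. Thus
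\[
\pd_nu_i(x,1)=-R_ig(x')\,\ell_a(x_n)+O(1)
\]
for every profile $g$, also above its support. In particular, the regions of blow-up to $\pm\infty$, studied for two profiles in \cite[Propositions 1.2 and A.1]{KLLT}, are exactly $\{\mp R_ig>0\}$.
\item For data of any size, \eqref{rate} holds on the whole boundary if $n=2$. If $n=3$, it holds almost everywhere off $\supp G$ for the solution in Theorem \ref{T2}(iii). For $n\ge4$ and large data we prove that $\nb u$ is unbounded, but not that $u$ is bounded at any of these points.
\item Our remainders are estimated locally. We do not address the decay as $|x|\to\infty$ which \cite{KLLT} obtains for small data.
\end{enumerate}

Taking $\phi=0$ in Theorem \ref{T1}(ii) gives a regularity theorem.

\begin{cor}\label{C2}
Let $u$ be a weak solution with $\phi=0$, for example a Leray-Hopf solution. If $u$ is bounded near $z_0\in\Si\times(0,T]$, then $\nb u$ is continuous up to the boundary near $z_0$.
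\end{cor}

The local version of this statement is false, by \cite{K05} and by the shear flow of Seregin and \v Sver\'ak \cite{SeSv}. It is remarked in \cite{KLLT} that a finite energy analogue of that shear flow seems very hard to construct. Corollary \ref{C2} shows that without a force none exists, whatever the initial data.

The results known to us at such points give H\"older continuity of $u$ \cite{Se02,SSS,Sk}, and $\nb^2u\in L^r_tL^q_x$ for all $q<\infty$, where $r$ is the time exponent of the pressure \cite[Theorem 1.5]{CLT}. The criterion of \cite{CK1} for a bounded gradient needs $r>2$, whereas the usual pressure estimates for weak solutions in three dimensions give only $r<2$.

The key to Theorem \ref{T1} is Proposition \ref{far}. It says that a stress $F$ acting at a distant point $x$ changes the velocity gradient a time $\tau$ later by at most
\[
\Big(\frac1{\sqrt\tau}+\frac1{\tau+d(x)^2}\Big)|F(x)| .
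\]
The second term is not integrable in $\tau$ uniformly in $x$. For $F=u\otimes u$, however, Hardy's inequality bounds its contribution by the dissipation. Hardy's inequality plays a similar part in Kato's work on the inviscid limit \cite{Kato}.

Section \ref{S2} collects known estimates and a lemma on $\cH$. Section \ref{S3} contains the linear theory, and Section \ref{S4} the proofs of the results above. Theorem \ref{T2}(iii) is proved in Appendix A, and a local resolvent estimate in Appendix B.

\section{Preliminaries}\label{S2}

Fix $\delta\in(0,1]$ such that $d$ and $\bar x$ are smooth on $\{d\le\delta\}$. Fix also $\chi\in C_c^\infty([0,\delta))$ with $\chi=1$ on $[0,\delta/2]$. Constants may depend on $\Om$, $K$, $T$ and fixed radii, but never on the resolvent parameter $\la$. Radii are always taken small. We write $\norm{\cdot}_q$ for the norm of $L^q(\Om)$. Hardy's inequality reads $\norm{f/d}_q\lec\norm f_{W^{1,q}}$ for $f\in W^{1,q}_0(\Om)$, $1<q<\infty$.

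\begin{lem}[Stewart \cite{St}; see also {\cite[\S3.1]{Lu}}]\label{Linf}
There are $\theta_0\in(\frac\pi2,\pi)$ and $\la_0\ge1$ such that, for $\la\in\Lambda:=\{|\la|\ge\la_0,\ |\arg\la|\le\theta_0\}$ and $f\in C^2_c(\overline\Om)$ with $f|_\Si=0$,
\[
|\la|\norm f_\infty+|\la|^{1/2}\norm{\nb f}_\infty\lec\norm{\la f-\De f}_\infty .
\]
\end{lem}

\begin{lem}[Farwig and Sohr {\cite[Theorem 1.2]{FS}}]\label{FSlem}
Let $1<q<\infty$, $\la\in\Lambda$, $f\in L^q$ and $f_0\in W^{1,q}$, and suppose that
\[
[f_0]_q:=\sup\{|(f_0,\zeta)|:\zeta\in C_c^\infty(\overline\Om),\ \norm{\nb\zeta}_{q'}\le1\}<\infty .
\]
Then the problem $\la U-\De U+\nb p=f$, $\div U=f_0$ has a unique solution $U\in W^{2,q}\cap W_0^{1,q}$, $\nb p\in L^q$, and
\[
|\la|\norm U_q+\norm U_{W^{2,q}}\lec\norm f_q+\norm{\nb f_0}_q+|\la|\,[f_0]_q .
\]
The solutions for different $q$ agree on common data.
\end{lem}

Let $P$ be the Helmholtz projection and $A=-P\De$ the Stokes operator. Define $\cK(t)$ by $(\cK(t)F,\zeta)=(F,\nb e^{-tA}P\zeta)$. Then $\cK(t)F=-e^{-tA}P\div F$ whenever $F,\div F\in L^q$. Lemma \ref{FSlem}, Sobolev's inequalities, duality and the identity $\cK(t)=e^{-tA/2}\cK(t/2)$ give the usual bounds
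\begin{equation}\label{sg}
\norm{e^{-tA}Pf}_{W^{j,m}}+t^{1/2}\norm{\cK(t)f}_{W^{j,m}}\lec t^{-\frac j2-\frac n2(\frac1q-\frac1m)}\norm f_q
\end{equation}
for $j=0,1$, $0<t\le T$, $1<q<\infty$ and $q\le m\le\infty$. For $t>0$, both families are norm continuous from $L^q$ into the bounded $C^1(\overline\Om)$ fields vanishing on $\Si$.

If $F\in C^\beta(\overline\Om)$, $0<\beta<1$, is supported in a unit ball, then
\begin{equation}\label{holder}
\norm{\cK(t)F}_{C^1}\lec t^{-1+\beta/4}\norm F_{C^\beta}.
\end{equation}
To see this, extend $F$ to $\R^n$ and let $F_t$ be its mollification at scale $\sqrt t$. Then apply \eqref{sg} with $q=2n/\beta$ to $\norm{F-F_t}_q\lec t^{\beta/2}$ and $\norm{\div F_t}_q\lec t^{(\beta-1)/2}$.

We invert Laplace transforms along $\Gamma_t=\pd(\Lambda\cap\{|\la|\ge1/t\})$. On this contour $|\la|\ge1/t$, and $\int_{\Gamma_t}|e^{\la t}|\,|d\la|\lec1/t$ for $t\le T$.

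The operators $\cH$ and $\cI$ have Laplace multipliers $e^{-y\sqrt\la}$ and $\la^{-1/2}$. Also $\int_0^\infty k\,ds=1$ and $|\pd_yk|\lec s^{-3/2}e^{-y^2/8s}$. Hence
\begin{equation}\label{H}
|\cH h|+y|\pd_y\cH h|\lec\sup|h|,\qquad \pd_y\cH\cI h=-\cH h,\qquad \pd_y\cH h=-\cH\pd_t^{1/2}h .
\end{equation}

\begin{lem}\label{1d}
Let $|h|\le1$, $I_r=(t_0-r^2,t_0]$ and $0<y<1$.
\begin{enumerate}[(a)]
\item If $h\in C^{\beta/2}(I_r)$, $0<\beta<1$, then $|\pd_y\cH h|\lec y^{\beta-1}$ for $t\in I_{r/2}$.
\item If $|\pd_y\cH h|\le M$ for small $y$ and $t\in I_r$, then $|\pd_t^{1/2}h|\le M$ on $I_r$. Conversely, the latter bound implies $|\pd_y\cH h|\le M+C_r$ for $t\in I_{r/2}$.
\item If $h(t)=(1-t)^a$ on $[\frac12,1]$, $0<a\le\frac12$, then $\pd_y\cH h(y,1)=\ell_a(y)+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), write $\pd_y\cH h=\int_0^\infty\pd_yk(y,s)\,(h(t-s)-h(t))\,ds$ and use the bound on $\pd_yk$.

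The first half of (b) follows on letting $y\to0$ in the last identity of \eqref{H}. For the second half, split $k=k_1+k_2$ by a smooth cut-off in $s$, so that $k_1$ is supported in $s\le r^2/2$ and $k_2$ in $s\ge r^2/4$. Then $|k_1*\pd_t^{1/2}h|\le M$ on $I_{r/2}$, and $k_2*\pd_t\cI h=(\pd_sk_2)*\cI h$ is bounded.

In (c), the times $s\ge\frac12$ contribute $O(1)$. For $a<\frac12$ it therefore suffices to differentiate
\[
\int_0^\infty k(y,s)s^a\,ds=\pi^{-1/2}\Gamma(\tfrac12-a)\,(y^2/4)^a .
\]
For $a=\frac12$ the substitution $\sigma=y^2/4s$ gives
\[
\int_0^{1/2}\pd_yk\;s^{1/2}\,ds=\frac1{2\sqrt\pi}\int_{y^2/2}^\infty(1-2\sigma)e^{-\sigma}\frac{d\sigma}\sigma=\ell_{1/2}(y)+O(1).\qedhere
\]
\end{proof}

\section{Stokes flows}\label{S3}

The Stokes flow $\hat v$ is the field in $L^\infty(0,T;L^2)$, extended by zero to $t<0$, for which $\hat v-\nb\Phi\in L^2_\sigma$ and
\begin{equation}\label{vw}
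\tfrac d{dt}(\hat v,\zeta)-(\hat v,\De\zeta)=\int_\Si\phi\cdot\pd_\nu\zeta\quad\text{in }\mathcal D'(-\infty,T),\qquad\zeta\in D(A).
\end{equation}
It is unique, because the difference of two such fields solves $v'+Av=0$ with zero initial value.

\begin{prop}\label{stokes}
The flow $\hat v$ exists and has the form
\[
\hat v(x,t)=\chi(d)\,w(\bar x,d,t)+Z(x,t),
\]
where $Z=\nb\Phi$ on $\Si$ and
\[
\sup_t\big(\norm{\hat v(t)}_{L^2\cap L^\infty}+\norm{Z(t)}_{H^1\cap W^{1,\infty}}\big)\lec\sup_t\norm{\phi(t)}_{W^{3,2n}} .
\]
\end{prop}

\begin{proof}
In Steps 1--3 the boundary value is a time independent field $G$, supported in $K$, satisfying \eqref{flux}, and of norm one in $W^{3,2n}(\Si)$. Its potential and slip velocity are $\Phi$ and $\Psi$. All the objects below are linear in $G$, and all bounds hold for both $q=2$ and $q=2n$.

\step1{Profiles.}
Regularity for the Neumann problem and the decay of harmonic functions give $\norm{\nb\Phi}_{W^{3,q}}\lec1$. So $\Psi$ is bounded in $W^{3-1/q,q}(\Si)$. By the trace theorem there is a field $V_0$, supported in $\{d<\delta\}$, with $\norm{V_0}_{W^{3,q}}\lec1$ and
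\begin{equation}\label{V0}
V_0=\Psi,\qquad 2\pd_\nu V_0+V_0\De d=0\qquad\text{on }\Si .
\end{equation}
Since $\pd_\nu\nu=0$ and $\Psi$ is tangential, subtracting $(V_0\cdot\nu)\nu$ preserves \eqref{V0}. We may thus assume $V_0\cdot\nu\equiv0$. Then $\div V_0=\div_\Si\Psi$ on $\Si$.

Let $\Phi_1$ be harmonic with $\pd_\nu\Phi_1=-\div_\Si\Psi$ and $\norm{\nb\Phi_1}_{W^{2,q}}\lec1$. If $\Si$ is compact, it exists because the datum has mean zero. In $\R^n_+$ it is the Poisson extension of a sum of Riesz transforms of the components of $\Psi$. Put
\[
V_1=(\div V_0)\nu-\chi(d)\big(\nb\Phi_1-(\nu\cdot\nb\Phi_1)\nu\big).
\]
Then $\norm{V_1}_{W^{2,q}}\lec1$, $V_1\cdot\nu=\div V_0$, and $V_1=-\nb\Phi_1$ on $\Si$.

\step2{An approximate resolvent.}
For $\la\in\Lambda$ let $\mu=\sqrt\la$, so that $\operatorname{Re}\mu\ge c|\mu|$, and set
\[
U_\la=\nb\Phi+\mu^{-1}\nb\Phi_1+(V_0+\mu^{-1}V_1)e^{-\mu d}.
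\]
By construction, $U_\la=G$ on $\Si$ and
\[
f_0:=\div U_\la=\mu^{-1}e^{-\mu d}\div V_1 .
\]
For any $V$ supported in $\{d<\delta\}$ we have
\[
(\la-\De)(Ve^{-\mu d})=e^{-\mu d}\big(\mu(2\pd_\nu V+V\De d)-\De V\big).
\]
We apply this to $V=\mu^{-1}V_1$ and to $V=V_0$. In the second case we use \eqref{V0}, Hardy's inequality and $|\mu d\,e^{-\mu d}|\lec1$. The result is
\[
(\la-\De)U_\la=\nb(\la\Phi+\mu\Phi_1)+f,\qquad\norm f_q+\norm{\nb f_0}_q\lec1 .
\]

We claim that $[f_0]_q\lec|\la|^{-1}$. The trace inequality on the level sets of $d$ gives
\begin{equation}\label{trace}
\int_{\{d<\delta\}}|e^{-\mu d}|\,|F|\,|\zeta|\lec|\mu|^{-1}\norm F_{W^{1,q}}\norm\zeta_{W^{1,q'}(\{d<\delta\})} .
\end{equation}
If $\Si$ is compact, then $\int f_0=-\mu^{-1}\int_\Si\div_\Si\Psi=0$, and the claim follows from \eqref{trace} and Poincar\'e's inequality.

In $\R^n_+$, let $\zeta_0$ be the mollification at unit scale of the even extension of $\zeta$. Then
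\[
\norm{\zeta-\zeta_0}_{W^{1,q'}}+\norm{\nb\zeta_0}_{W^{1,q'}}\lec\norm{\nb\zeta}_{q'},
\]
and \eqref{trace} bounds $(f_0,\zeta-\zeta_0)$. For $(f_0,\zeta_0)$ we note that $\div V_1=\div'(V_1'+\pd_nV_0')$, where primes denote the first $n-1$ components. We integrate by parts in $x'$ and use \eqref{trace} again. This proves the claim.

\step3{The remainder.}
Let $r_\la$ be given by Lemma \ref{FSlem} with data $(-f,-f_0)$. It is holomorphic in $\la$, and $|\la|\norm{r_\la}_q+\norm{r_\la}_{W^{2,q}}\lec1$. The Gagliardo-Nirenberg inequality with $q=2n$ gives
\[
\norm{r_\la}_{C^1\cap H^1}\lec|\la|^{-1/4}.
\]
Hence $r_\la$ is the Laplace transform of
\[
\mathcal R(t)G=\frac1{2\pi i}\int_{\Gamma_t}e^{\la t}r_\la\,d\la,\qquad \norm{\mathcal R(t)G}_{C^1\cap H^1}\lec t^{-3/4}\quad(t\le T).
\]
The field $u_\la=U_\la+r_\la\in H^2$ solves the homogeneous Stokes resolvent system with boundary value $G$. Therefore $u_\la-\nb\Phi\in L^2_\sigma$ and
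\begin{equation}\label{vwl}
\la(u_\la,\zeta)-(u_\la,\De\zeta)=\int_\Si G\cdot\pd_\nu\zeta,\qquad\zeta\in D(A).
\end{equation}

\step4{Return to the time variable.}
Apply Step 1 to $G=\phi(t)$ for each $t$, and define
\begin{equation}\label{formula}
\hat v=\nb\Phi+\cI\nb\Phi_1+\cH\big[V_0(x,\cdot)+\cI V_1(x,\cdot)\big](d(x),t)+\int_0^t\mathcal R(t-s)\phi(s)\,ds .
\end{equation}
Its Laplace transform is the field $u_\la$ associated with the Laplace transform of $\phi$. So \eqref{vw} follows from \eqref{vwl}.

To obtain $Z$, replace $V_0$ in \eqref{formula} by $\tilde V_0=V_0-\chi(d)\psi(\bar x,t)$, which satisfies $|\tilde V_0|\lec d$. By \eqref{H}, the gradient of the third term is then
\[
\cH[\nb\tilde V_0+\cI\nb V_1]+\big(\pd_y\cH[\tilde V_0]-\cH[V_1]\big)\otimes\nu ,
\]
and this is bounded. The $L^2$ bounds follow in the same way from Minkowski's inequality on each level set $\{d=y\}$, on which $\tilde V_0$ has $L^2$ norm $O(y)$. The other terms of \eqref{formula} are bounded in $H^1\cap W^{1,\infty}$ by Steps 1 and 3. Finally, $Z=\nb\Phi$ on $\Si$ because $\tilde V_0$, $V_1+\nb\Phi_1$ and $\mathcal R$ vanish there.
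\end{proof}

Since $\psi$ is bounded in $C^1(\Si)$, Proposition \ref{stokes} and \eqref{H} give
\begin{equation}\label{gradv}
\nb\hat v=\pd_yw(\bar x,d,t)\otimes\nu+O(1)\quad\text{for }d<\delta/2,\qquad|\nb\hat v|\lec1+1/d .
\end{equation}

\begin{lem}\label{props}
Let $z_0\in\Si\times(0,T]$.
\begin{enumerate}[(a)]
\item $\nb\hat v$ is bounded near $z_0$ if and only if $\pd_t^{1/2}\psi$ is.
\item If $\psi$ is H\"older continuous near $z_0$, then $\hat v\in L^\infty_tC^\beta_x$ near $z_0$ for some $\beta>0$.
\item If $\phi\cdot\nu=0$ near $z_0$, then $\hat v\cdot\nb\hat v$ is bounded near $z_0$.
\item If $\psi\in H^{1/4}(0,T;L^2(\Si))$, then $\hat v\in L^2(0,T;H^1)$ and its trace is $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{gradv} combined with Lemma \ref{1d}(b). In (b), Lemma \ref{1d}(a) gives $|\nb\hat v|\lec d^{\beta-1}$, which implies the H\"older bound.

In (c), $w$ is tangential, so $\hat v\cdot\nu=Z\cdot\nu=O(d)$. By \eqref{gradv} and \eqref{H}, $\hat v\cdot\nb\hat v=(\hat v\cdot\nu)\pd_yw+O(1)=O(1)$.

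For (d), Plancherel's theorem gives
\[
\int_0^\infty\!\!\int_\R|\pd_y\cH h|^2\,dt\,dy=c\norm h^2_{\dot H^{1/4}(\R)},
\]
and extension by zero is bounded on $H^{1/4}$. The other terms of $\nb\hat v$ lie in $L^\infty_tL^2_x$. The trace is $\psi+\nb\Phi=\phi$.
\end{proof}

We turn to the influence of a distant stress. The following lemma, which has no pressure on its right side, is proved in Appendix B. Put
\[
\omega_\la(x)=1+\frac{|\la|^{1/2}}{1+|\la|d(x)^2}.
\]

\begin{lem}\label{local}
Let $x\in\overline\Om$ and $\la\in\Lambda$. Let $(U,p)\in H^2\times H^1$ solve $\la U-\De U+\nb p=0$, $\div U=0$ in $\Om_r(x)$, with $U=0$ on $\Si\cap B_r(x)$. Then
\[
|U(x)|+|\nb U(x)|\le C\,\omega_\la(x)\,\norm U_{L^2(\Om_r(x))},
\]
where $C$ depends only on $\Om$ and $r$.
\end{lem}

\begin{prop}\label{far}
Let $F\in L^1\cap L^q(\Om)$, $1<q<\infty$, vanish on $\Om_{4r}(x_0)$. Then for $0<t\le T$,
\[
\norm{\cK(t)F}_{C^1(\Om_{2r}(x_0))}\lec\int_\Om\Big(\frac1{\sqrt t}+\frac1{t+d(x)^2}\Big)|F(x)|\,dx .
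\]
\end{prop}

\begin{proof}
By density we may take $F\in C_c^\infty(\Om\setminus\overline B_{4r}(x_0))$. The operator $R_\la=(\la+A)^{-1}P$ has norm $O(|\la|^{-1})$ on $L^2$. It is symmetric for the bilinear pairing $\int f\cdot g$. Let $U=R_\la\div F$.

If $f\in L^2$ is supported in $\Om_{3r}(x_0)$, then Lemma \ref{local} applies to $R_\la f$ at every point of $\supp F$. Thus
\[
\Big|\int U\cdot f\Big|=\Big|\int F:\nb R_\la f\Big|\lec|\la|^{-1}\norm f_2\int\omega_\la|F| .
\]
This bounds $U$ in $L^2(\Om_{3r}(x_0))$. Now apply Lemma \ref{local} to $U$ itself, using $\omega_\la\lec|\la|^{1/2}$. We get
\[
\norm U_{C^1(\Om_{2r}(x_0))}\lec|\la|^{-1/2}\int\omega_\la|F|=\int\Big(\frac1{|\la|^{1/2}}+\frac1{1+|\la|d^2}\Big)|F| .
\]
Since $\cK(t)F=-\frac1{2\pi i}\int_{\Gamma_t}e^{\la t}U\,d\la$ and $|\la|\ge1/t$ on $\Gamma_t$, the proposition follows.
\end{proof}

\section{Navier-Stokes flows}\label{S4}

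Let $u$ be a weak solution and $v=u-\hat v$. Both $u-\nb\Phi$ and $\hat v-\nb\Phi$ lie in $L^2_\sigma$, so $v\in L^\infty(0,T;L^2_\sigma)$. By the Gagliardo-Nirenberg inequality,
\[
u\otimes u\in L^4(0,T;L^m),\qquad m=(2n)'.
\]
Integrating by parts in \eqref{weak} and subtracting \eqref{vw}, we find
\[
\tfrac d{dt}(v,\zeta)+(v,A\zeta)=(u\otimes u,\nb\zeta)
\]
for $\zeta$ in the domain of $A$ in $L^2\cap L^{2n}$. So $v$ is weakly continuous on $[0,T]$. We test with $e^{-(t-s)A}P\eta$, $\eta\in C_c^\infty(\Om)$, on $t_1\le s\le t-\e$, and let $\e\to0$. This gives
\begin{equation}\label{duh}
v(t)=e^{-(t-t_1)A}v(t_1)+\int_{t_1}^t\cK(t-s)(u\otimes u)(s)\,ds,\qquad0\le t_1<t\le T .
\end{equation}
The integral converges in $L^m$ by \eqref{sg}.

\begin{lem}\label{loc}
Let $z_0\in\Si\times(0,T]$, and let $u$ be bounded near $z_0$.
\begin{enumerate}[(a)]
\item Near $z_0$ we have $v\in L^\infty_tC^{1/2}_x$ and $|v|\lec d^{1/2}$.
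\item Suppose that $u\otimes u=F_1+F_2$ near $z_0$, where $F_1\in L^\infty_tC^\beta_x$ for some $\beta>0$ and $\div F_2$ is bounded. Then $\nb v$ is continuous up to the boundary near $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the hypotheses hold on $Q_{5r}(z_0)$. Take $\eta\in C_c^\infty(B_{5r}(x_0))$ with $0\le\eta\le1$ and $\eta=1$ on $B_{4r}(x_0)$. We use \eqref{duh} with $t_1=t_0-4r^2$ and $t\in[t_0-r^2,t_0]$. Its first term is continuous in $t$ with values in $C^1$.

\step1{The far part.}
Let $F=(1-\eta)u\otimes u$ and $E=\chi(d)\phi(\bar x,s)$. The field $E$ is Lipschitz in $x$ and has compact support, both uniformly in $s$. Moreover, $u-E\in H^1_0$ for almost every $s$. Hence, by Hardy's inequality,
\[
\int_\Om\frac{|u|^2}{\tau+d^2}\le2\int_\Om\frac{|E|^2}{\tau+d^2}+2\int_\Om\frac{|u-E|^2}{d^2}\lec\tau^{-1/2}+\norm{u(s)}_{H^1}^2 .
\]
Proposition \ref{far} now gives
\begin{equation}\label{key}
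\norm{\cK(t-s)F(s)}_{C^1(\Om_{2r}(x_0))}\lec(t-s)^{-1/2}+\norm{u(s)}_{H^1}^2 .
\end{equation}
The right side is integrable in $s$, and its integral over $(t-\e,t)$ tends to zero uniformly in $t$. The integral of $\cK(t-s)F(s)$ over $(t_1,t-\e)$ is continuous in $t$ with values in $C^1$. So $\int_{t_1}^t\cK(t-s)F(s)\,ds$ is continuous in $t$ with values in $C^1(\overline{\Om_{2r}(x_0)})$, and it vanishes on $\Si$.

\step2{The near part.}
The tensor $\eta\,u\otimes u$ is bounded and has compact support. By \eqref{sg} with $q=4n$ and interpolation,
\[
\norm{\cK(\tau)(\eta\,u\otimes u)}_{C^{1/2}}\lec\tau^{-7/8}.
\]
This is integrable, and all terms of \eqref{duh} vanish on $\Si$, so (a) follows.

In case (b), both $F_2$ and $\div(\eta F_2)$ are bounded. By \eqref{holder}, and by \eqref{sg} with $q=2n$,
\[
\norm{\cK(\tau)(\eta F_1)}_{C^1}+\norm{\cK(\tau)(\eta F_2)}_{C^1}\lec\tau^{-1+\beta/4}+\tau^{-3/4}.
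\]
Continuity in $t$ follows as in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]\mbox{}

\step1{The mixed terms.}
Suppose that $u$ is bounded near $z_0$. By Lemma \ref{loc}(a), $v\otimes v\in L^\infty_tC^{1/2}_x$ near $z_0$. We claim that the same holds for $v\otimes\hat v$ and $\hat v\otimes v$, although $\hat v$ need not be H\"older continuous. Indeed, \eqref{gradv} and the boundedness of $\hat v$ give
\[
|v(x)|\,|\hat v(x)-\hat v(x')|\lec d(x)^{1/2}\min\Big(1,\frac{|x-x'|}{d(x)}\Big)\le|x-x'|^{1/2},
\]
while $|\hat v(x')|\,|v(x)-v(x')|\lec|x-x'|^{1/2}$.

So Lemma \ref{loc}(b) applies as soon as $\hat v\otimes\hat v$ is H\"older continuous in $x$, uniformly in $t$, or has bounded divergence. In either case $\nb v$ is continuous near $z_0$.

\step2{Proof of (ii).}
By Lemma \ref{props}(b) and (c), one of these two cases occurs. Then \eqref{expansion} follows from \eqref{gradv}.

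\step3{Proof of (i).}
Suppose that $u$ and $\pd_t^{1/2}\psi$ are bounded near $z_0$. Then $\nb\hat v$ is bounded by Lemma \ref{props}(a), and $\nb v$ is bounded by Step 1.

Conversely, suppose that $\nb u$ is bounded near $z_0$. Since $u\in L^\infty_tL^2_x$, the field $u$ is bounded there, and $u\otimes u$ is Lipschitz in $x$. By Lemma \ref{loc}(b), $\nb v$ is bounded. Hence so is $\nb\hat v=\nb u-\nb v$, and Lemma \ref{props}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Suppose that $\Psi=0$ on a small ball in $\Si\setminus\supp G$. There the potential of $G$ is constant and has zero normal derivative. Extended by that constant across $\Si$, it remains harmonic, so it is constant in $\Om$. This contradicts $G\cdot\nu\not\equiv0$. Since $\pd_t^{1/2}\psi=\Psi\,\pd_t^{1/2}h$, part (i) now follows from Theorem \ref{T1}(i).

In part (ii), Lemma \ref{1d}(b) and (c) show that $\pd_t^{1/2}h$ is unbounded on every interval $(1-r^2,1)$. Also $\psi$ is H\"older continuous near $(x_0,1)$. So \eqref{rate} follows from \eqref{expansion} and Lemma \ref{1d}(c).
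\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i), (ii), (iv)]
By Lemma \ref{props}(d), $u=\hat v+v$ is a weak solution whenever $v\in L^\infty_tL^2_\sigma\cap L^2_tH^1_0$ satisfies
\[
\tfrac d{dt}(v,\zeta)+(\nb v,\nb\zeta)=(u\otimes u,\nb\zeta)
\]
for all test fields.

(i) Since $(u\cdot\nb v,v)=0$, the Galerkin approximations of this equation satisfy
\begin{equation}\label{energy}
\tfrac12\tfrac d{dt}\norm v_2^2+\norm{\nb v}_2^2=(u\cdot\nb v,\hat v)\le\norm{\hat v}_\infty\big(\norm v_2+\norm{\hat v}_2\big)\norm{\nb v}_2 .
\end{equation}
As $\hat v$ is bounded in $L^2\cap L^\infty$, Gronwall's inequality bounds the energy for data of any size. Hopf's compactness argument then gives a solution.

(ii) Here $u,v\in L^4(\Om\times(0,T))$. For almost every $t_1$ we have $v(t_1)\in H^1\subset L^4\cap L^{10}$. Write \eqref{duh} as
\[
v=v_0+Lv,\qquad Lf=\int_{t_1}^t\cK(t-s)(f\otimes u)\,ds .
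\]
The term $v_0$ contains the initial value and $\hat v\otimes u\in L^\infty_tL^2_x$. So it is bounded in $L^4\cap L^{10}$ by \eqref{sg}. For $l=4,10$, \eqref{sg} also gives $\norm{\cK(\tau)(f\otimes u)}_l\lec\tau^{-3/4}\norm f_l\norm u_4$. By the Hardy-Littlewood-Sobolev inequality, the norm of $L$ on $L^l(\Om\times I)$, $I=(t_1,t_2)$, is at most $C\norm u_{L^4(\Om\times I)}$.

This is below $\frac12$ once $|I|$ is smaller than a fixed number, and then $v=\sum_jL^jv_0\in L^{10}(\Om\times I)$. Thus $u\otimes u\in L^5(\Om\times(\tau,T))$ for all $\tau>0$. Finally, $\norm{\cK(s)F}_\infty\lec s^{-7/10}\norm F_5$ and $s^{-7/10}\in L^{5/4}(0,T)$. So \eqref{duh} shows that $v$ is bounded away from $t=0$.

(iv) By \eqref{sg}, $\cK(\tau)$ has norm $O(\tau^{-3/4})$ on the algebra $L^2\cap L^\infty$. For small $\phi$, the right side of \eqref{duh} with $t_1=0$ and $v(0)=0$ is therefore a contraction on a small ball of $L^\infty(0,T;L^2\cap L^\infty)$. The fixed point lies in $L^2_tH^1_0$ because $u\otimes u\in L^2(\Om\times(0,T))$.
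\end{proof}

\section{Appendix A.\ Large flux in three dimensions}

We prove Theorem \ref{T2}(iii). The argument follows the partial regularity theory of \cite{Lin,Se02,SSS}; see \cite{ABP} for a version with drift terms. We give the proof because the pressure of $\hat v$ need not be a function of time, and because the drift is only assumed bounded.

Write $L^{s,q}=L^s_tL^q_x$. We use two known linear estimates.
\begin{enumerate}
\item[(M)] Maximal regularity \cite{GS}. For zero initial and boundary values, the norms of $\pd_tv$, $\nb^2v$ and $\nb p$ in $L^{3/2,9/8}$ are bounded by that of the force. This estimate is invariant under scaling.
\item[(L)] Local regularity. Let $(v,p)$ solve the homogeneous Stokes system in $Q_{1/2}$, with $v=0$ on $\Si$. Then for every $q<\infty$, the norms of $\pd_tv$, $\nb^2v$ and $\nb p$ in $L^{3/2,q}(Q_{1/4})$ are bounded by the norms of $v$ and $p$ in $L^{3/2}(Q_{1/2})$. This is \cite[Theorem 1.1]{CLT} and its interior counterpart, iterated with Sobolev's embedding; see also \cite{SSS}. The constant is uniform over the magnified domains used below.
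\end{enumerate}

\step1{A suitable solution.}
Set $f[v]=-\hat v\cdot\nb v-(v+\hat v)\cdot\nb\hat v$, and solve Leray's regularized problem
\[
\pd_tv_\e-\De v_\e+(e^{-\e A}v_\e)\cdot\nb v_\e+\nb p_\e=f[v_\e],\qquad\div v_\e=0,
\]
with zero initial and boundary values. The estimate \eqref{energy} holds uniformly in $\e$. By \eqref{gradv}, Hardy's inequality and Lemma \ref{props}(d), $f[v_\e]$ is bounded in $L^{2,2}$. Thus $v_\e$ is a strong solution and satisfies the local energy identity.

The energy class embeds in $L^{6,18/7}$, so $f[v_\e]$ and the convection term are also bounded in $L^{3/2,9/8}$. By (M) and compactness, along a subsequence, $v_\e\to v$ in $L^3_{\rm loc}$ and $p_\e\rightharpoonup p$ in $L^{3/2}_{\rm loc}$, both up to the boundary. Also $f[v_\e]\rightharpoonup f=f[v]$ in $L^{2,2}$.

So $u=\hat v+v$ is a weak solution, and $(v,p)$ solves the Navier-Stokes equations with force $f$. For smooth $\eta$ with compact spatial support, vanishing at $t=0$, and for almost every $t$,
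\begin{multline}\label{lei}
\int|\eta v|^2(t)+2\int_0^t\!\!\int|\eta\nb v|^2\\
\le\int_0^t\!\!\int\Big(|v|^2(\pd_t+\De)\eta^2+(|v|^2+2p)\,v\cdot\nb\eta^2+2\eta^2f\cdot v\Big).
\end{multline}
Fix $z_0=(x_0,t_0)$ with $x_0\in\Si\setminus K$. By Lemma \ref{props}(c) and \eqref{gradv},
\begin{equation}\label{force}
|f|\lec|\nb v|+|v|/d+1\qquad\text{near }z_0 .
\end{equation}

\step2{A decay estimate.}
For cylinders $Q_r(z)$, $z=(x,t)$, on which \eqref{force} holds, put
\[
Y(z,r)=\Big(r^{-2}\!\int_{Q_r(z)}|v|^3\Big)^{1/3}+\Big(r^{-2}\!\int_{Q_r(z)}|p-(p)_{\Om_r(x)}|^{3/2}\Big)^{2/3}+r .
\]
Let $O(z,r)$ be the mean of $|v-(v)_{Q_r(z)}|$ over $Q_r(z)$. We claim that if $Y=Y(z,r)\le1$ and $0<\theta\le\frac14$, then
\begin{equation}\label{decay}
Y(z,\theta r)\le C\theta Y+C\theta^{-2}Y^{7/6},\qquad\theta r\,O(z,\theta r)\le C\theta^{3/2}Y+C\theta^{-2}Y^{7/6}.
\end{equation}

Rescale $Q_r(z)$ to $Q_1$ by the Navier-Stokes scaling. Then \eqref{force} becomes
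\[
|f|\lec r|\nb v|+r|v|/d+r^3 .
\]
For a cut-off $\eta$, Hardy's inequality gives $\norm{\eta f}_{L^{2,2}}\lec r\norm{\eta\nb v}_{L^{2,2}}+rY+r^3$. Recall that $r\le Y\le1$. So \eqref{lei} bounds the energy norm of $v$ on $Q_{3/4}$ by $CY$, and
\[
\norm v_{L^{10/3}(Q_{1/2})}\lec Y,\qquad\norm{f-v\cdot\nb v}_{L^{3/2,9/8}(Q_{1/2})}\lec Y^2 .
\]

Let $(v_1,p_1)$ solve the Stokes system in the whole rescaled domain, with force $1_{Q_{1/2}}(f-v\cdot\nb v)$, zero boundary value, and zero value at the initial time of $Q_{1/2}$. By (M), $v_1$ is $O(Y^2)$ in $L^{\infty,9/8}\cap L^{3/2,9/2}(Q_{1/2})$, and hence in $L^2(Q_{1/2})$. Also $p_1$, normalized to have spatial mean zero, is $O(Y^2)$ in $L^{3/2}(Q_{1/2})$.

Apply (L) with $q=20$ to $(v_2,p_2)=(v-v_1,p-p_1)$, and use the parabolic embedding theorem. This gives
\[
\norm{v_2}_{C^{1/2,1/4}_{x,t}(Q_{1/4})}+\norm{\nb p_2}_{L^{3/2,20}(Q_{1/4})}\lec Y .
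\]
In particular, $v_1=v-v_2$ is $O(Y)$ in $L^{10/3}(Q_{1/4})$. By interpolation,
\[
\norm{v_1}_{L^3(Q_{1/4})}\lec(Y^2)^{1/6}Y^{5/6}=Y^{7/6}.
\]
Thus $(v_1,p_1)$ contributes at most $C\theta^{-2}Y^{7/6}$ to the left sides of \eqref{decay}. The field $v_2$ contributes $C\theta Y$ to the first and $C\theta^{3/2}Y$ to the second. By Poincar\'e's inequality, $p_2$ contributes $C\theta^{5/3-3/20}Y\le C\theta Y$ to the first. This proves \eqref{decay}.

\step3{Iteration.}
Choose $\theta$, and then $\e_0$, so that $Y(z,r)\le\e_0$ implies $Y(z,\theta r)\le\theta^{0.99}Y(z,r)$. Suppose that $Y(z_0,r_0)$ is small enough for some $r_0$. Then $Y(z,r_0/2)\le\e_0$ for all $z\in Q_{r_0/2}(z_0)$, and so $Y(z,r)\lec r^{0.99}$ for these $z$ and all small $r$.

Now use the second inequality of \eqref{decay} with $\theta=r^{0.04}$. It gives
\[
O(z,r^{1.04})\lec r^{-1.04}\big(r^{1.05}+r^{1.075}\big)\lec r^{0.01}.
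\]
Summing over dyadic scales, we see that the means of $v$ over $Q_r(z)$ are bounded uniformly in $z$ and $r$. Hence $v$ and $u$ are bounded near $z_0$.

\step4{Conclusion.}
The locally finite measure $\big(\int_0^T(|v|^3+|p|^{3/2})\,dt\big)dx$ on $\overline\Om$ gives no mass to $\Si$. By the differentiation theorem for Radon measures, its mass in $B_r(x_0)$ is $o(r^2)$ for almost every $x_0\in\Si$. At such points of $\Si\setminus K$ we have $Y(z_0,r)\to0$ as $r\to0$, so Step 3 applies. For fixed $t_0$, the set of $x_0$ for which $u$ is bounded near $(x_0,t_0)$ is open by definition. This proves Theorem \ref{T2}(iii).\qed

\section{Appendix B.\ The local resolvent estimate}

We prove Lemma \ref{local}. Normalize $\norm U_{L^2(\Om_r(x))}=1$, and write $\Om_\rho=\Om_\rho(x)$. The radius $\rho$ will be decreased a fixed finite number of times. By elliptic regularity, $U$ and $p$ are smooth up to $\Si$.

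We use the pressure-free local estimate for the stationary system \cite{GM,K04}. If $-\De V+\nb\pi=f$ and $\div V=0$ in $\Om_\rho$, with $V=0$ on $\Si\cap B_\rho$, then for $\rho'<\rho$,
\begin{equation}\label{stat}
\norm V_{H^2(\Om_{\rho'})}+\norm{\nb\pi}_{L^2(\Om_{\rho'})}\lec\norm f_{L^2(\Om_\rho)}+\norm V_{L^2(\Om_\rho)} .
\end{equation}

\step1{Tangential derivatives cost no further power of $\la$.}
As $r$ is small, we may assume that $\Si\cap B_r(x)$ lies in a smooth graph $x_n=\gamma(x')$. If it is empty, take $\gamma=0$. For $j<n$ let
\[
X_j=\pd_j+(\pd_j\gamma)\pd_n,\qquad L_jV=X_jV-(V\cdot\nb\pd_j\gamma)e_n .
\]
The fields $X_j$ commute, are tangent to $\Si$, and have zero divergence. The operator $L_j$ is the Lie derivative along $X_j$. It satisfies $\div L_jV=X_j\div V$ and preserves the no-slip condition. Define
\[
N_m(\rho)=\sum_{|\beta|\le m}\big(\norm{X^\beta U}_{H^2(\Om_\rho)}+\norm{\nb X^\beta p}_{L^2(\Om_\rho)}\big).
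\]
By \eqref{stat} with $f=-\la U$, we have $N_0(\rho)\lec|\la|$ for $\rho<r$.

Let $|\alpha|=m+1$, $V=L^\alpha U$ and $\pi=X^\alpha p$. Then $\div V=0$, $V=0$ on $\Si$, and
\[
\la V-\De V+\nb\pi=f_\alpha .
\]
The force $f_\alpha$ comes only from the commutators $[L_j,\De]$ and $\nb X_j-L_j\nb$, so it does not contain $\la$. By induction on $|\alpha|$, it is a combination with smooth coefficients of $\nb^iX^\beta U$, $i\le2$, and $\nb X^\beta p$, with $|\beta|\le m$. Hence
\[
\norm{f_\alpha}_{L^2(\Om_\rho)}+\norm V_{H^1(\Om_\rho)}+\norm\pi_{L^2(\Om_\rho)}\lec N_m(\rho).
\]
Testing the equation with $\eta^2\overline V$, where $\eta\in C_c^\infty(B_\rho(x))$, gives
\[
\big|\la\norm{\eta V}_2^2+\norm{\eta\nb V}_2^2\big|\lec N_m(\rho)\norm{\eta V}_2 .
\]
Since $|\arg\la|\le\theta_0<\pi$, this implies $|\la|\norm{\eta V}_2\lec N_m(\rho)$. Now apply \eqref{stat} with $f=f_\alpha-\la V$. As $L^\alpha U-X^\alpha U$ involves only $X^\beta U$ with $|\beta|\le m$, we get $N_{m+1}(\rho')\lec N_m(\rho)$. Therefore $N_m(\rho)\lec|\la|$ for each fixed $m$ and $\rho<r$.

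\step2{Pointwise bounds.}
In the coordinates $(x',x_n-\gamma(x'))$, the $X_j$ are the tangential partial derivatives. So Sobolev's inequality gives
\[
\sup_{\Om_{\rho'}}|F|\lec\sum_{|\beta|\le n}\norm{X^\beta F}_{H^1(\Om_\rho)}.
\]
By Step 1, $U$, $\nb U$ and $X^\beta p$, $1\le|\beta|\le3$, are $O(|\la|)$ pointwise. The pressure is harmonic. After subtracting a constant, it is $O(|\la|)$ in $H^1$, and its boundary values are $O(|\la|)$ in $C^3$. Schauder's estimate gives
\begin{equation}\label{pbound}
|\nb p|+|\nb^2p|\lec|\la|\quad\text{in }\Om_\rho .
\end{equation}
For a cut-off $\eta$ we now have
\[
(\la-\De)(\eta U)=-\eta\nb p-2\nb\eta\cdot\nb U-U\De\eta=O(|\la|).
\]
Lemma \ref{Linf} improves the bounds on $U$ to
\begin{equation}\label{Ubound}
|U|\lec1,\qquad|\nb U|\lec|\la|^{1/2}
\end{equation}
in $\Om_{\rho_0}$, where $\rho_0>0$ depends only on $r$ and $\Om$. We may assume that \eqref{pbound} holds there too.

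\step3{Decay away from the boundary.}
Since $p$ is harmonic, $V=U+\la^{-1}\nb p$ solves $\la V=\De V$. For $\rho\le\rho_1:=\min(d(x),\rho_0)$ put
\[
M(\rho)=\sup_{B_\rho(x)}\big(|\la|^{1/2}|V|+|\nb V|\big).
\]
By \eqref{pbound} and \eqref{Ubound}, $M(\rho_1)\lec|\la|^{1/2}$. If $|\la|^{1/2}\rho\ge1$, we apply Lemma \ref{Linf} to $\eta V$, with a cut-off $\eta$ at scale $\rho$, and obtain
\[
M(\rho/2)\lec(|\la|^{1/2}\rho)^{-1}M(\rho).
\]
We use this twice when $|\la|^{1/2}\rho_1\ge2$, and use \eqref{Ubound} otherwise. In both cases,
\[
|\nb U(x)|\lec1+\frac{|\la|^{1/2}}{1+|\la|\rho_1^2}\lec\omega_\la(x).
\]
The constants are uniform in $x$, by compactness of $\Si$ or by translation invariance. This proves Lemma \ref{local}.\qed

\end{document}
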